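\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clr}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}

\title{Completely bounded kernels as linear functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bhattacharyya, Dritschel and Todd showed that a regular completely
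  bounded $\cll(\cla,\clb)$ valued kernel has a Kolmogorov
  decomposition when the $C^*$-algebra $\clb$ is injective.  We derive
  this, for any index set, from one inequality and the scalar
  Hahn--Banach theorem.  No structure theory of completely bounded
  maps is assumed.
\end{abstract}

\maketitle

\section{Motivation}
\label{sec:motivation}

An object which is bounded in the right sense can often be assembled
from positive ones.  This is the theme of
\begin{itemize}
\item the Jordan decomposition of a bounded hermitian functional on a
  $C^*$-algebra;
\item Grothendieck's description of Schur multipliers by inner
  products of bounded families of vectors;
\item Wittstock's theorem \cite{Wi} that the completely positive maps
  into an injective $C^*$-algebra span the completely bounded ones.
\end{itemize}

Kernels provide a common setting for all three.  Throughout, $X$ is a
non-empty set, $\cla$ and $\clb$ are \textbf{unital} $C^*$-algebras,
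and a \textbf{kernel} is a function $k$ from $X\times X$ to the space
$\cll(\cla,\clb)$ of bounded linear maps.  Inner products are
conjugate linear in the first variable.  Barreto, Bhat, Liebscher and
Skeide call $k$ \textbf{completely positive} if
\[
  \sum_{j,l} b_j^*\,k(x_j,x_l)[a_j^*a_l]\,b_l\geq 0
\]
for all finite families $x_j\in X$, $a_j\in\cla$, $b_j\in\clb$.  They
prove that these are the kernels of the form
$\ip{\iota(x)}{a\cdot\iota(y)}$, where $\iota$ maps $X$ into an
$(\cla,\clb)$-correspondence \cite[Theorem~3.2.3]{BBLS}.  The main
result of Bhattacharyya, Dritschel and Todd \cite[Theorem~6.1]{BDT} is
an indefinite counterpart: when $\clb$ is injective, a kernel which can
be rescaled to be completely contractive has the form
$\ip{J\iota(x)}{a\cdot\iota(y)}$.  Our purpose is to give an elementary
proof of this.

We know of two earlier routes.  The proof in \cite{BDT} solves a
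$2\times2$ completion problem over each finite subset of $X$ by a
bimodule form of Paulsen's off-diagonal theorem, topologises the sets
of solutions, and passes to an inverse limit.  The other route is
through the factorisation of Schur $\cla$-multipliers by McKee, Todorov
and Turowska \cite[Theorem~2.6]{MTT}, which covers $\clb=\cll(\clh)$;
see \cite{MPTT} for the observation that separability is unnecessary
over discrete sets.  They apply the Haagerup--Paulsen--Wittstock
factorisation theorem to the tensor product of $\cla$ with the compact
operators, analyse the resulting representation, and show that the
factors can be made diagonal.  Both routes therefore start from the
theorem for a one point index set.  Its usual proof rests in turn on
Arveson's extension theorem and Paulsen's operator system
\cite[Chapters~6--8]{Pa}.

Here we prove the general case directly, in the manner of the first
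item on our list.  We regard the whole kernel as one scalar functional
on an algebra of finitely supported matrices.  Complete contractivity
bounds this functional on order intervals, so the Hahn--Banach theorem
splits it into positive functionals, and the GNS construction does the
rest.  There is no completion problem, no topology on kernels and no
passage from finite to infinite sets.  The theorems of Arveson,
Stinespring and Wittstock are not used.

The ingredients have precedents.  Our functional is a kernel version of
the one commonly attached to a matrix valued map
\cite[Chapter~6]{Pa}.  Splitting a functional by bounding it on order
intervals goes back to Grosberg and Krein \cite{GK}.  For a single map
between matrix algebras, our two lemmas amount to a known duality for
the completely bounded norm; see Watrous \cite[Section~3]{Wa} and
Jen\v{c}ov\'a \cite{Je}, who both conjugate by a square root as we do.
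Other Hahn--Banach arguments for a single map appear in \cite{Wi} and
\cite[Chapter~3]{Pi}.  Making a Hilbert module from a conditional
expectation is standard \cite{Ri}, and is used for finite dimensional
algebras in \cite[Section~2]{MTT}.  What we add is an ordered space and
a cone of block diagonal matrices for which the duality argument
handles arbitrary $X$, $\cla$ and $\clh$ in one step.

Section~\ref{sec:classes} fixes the terminology.
Sections~\ref{sec:functionals} and~\ref{sec:HB} contain one lemma each,
and Section~\ref{sec:main} deduces the theorem.  In
Section~\ref{sec:examples} we recover the sharp norm bound, the
converse and the case of countable $X$.

\section{The classes of kernels involved}
\label{sec:classes}

The definitions are those of \cite[Section~2]{BDT}.  Put
$k^*(x,y)[a]=(k(y,x)[a^*])^*$, and call $k$ \textbf{hermitian} if
$k=k^*$.  For a finite set $F\subset X$, write
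\[
  k_F:M_F(\cla)\to M_F(\clb),\qquad
  (a_{xy})\mapsto\bigl(k(x,y)[a_{xy}]\bigr).
\]

\begin{definition}
  A kernel $k$ is \textbf{completely bounded}, or \textbf{completely
  contractive}, if every $k_F$ is so.  It is \textbf{regular} if
  $k^c(x,y):=c(x)c(y)k(x,y)$ is completely contractive for some
  $c:X\to(0,1]$.
\end{definition}

Regular kernels are completely bounded, since $k_F$ is obtained from
$(k^c)_F$ by multiplying on each side by a fixed diagonal matrix.

An $(\cla,\clb)$-\textbf{correspondence} is a Hilbert $\clb$-module $E$
on which $\cla$ acts through a unital $*$-homomorphism into the
adjointable operators $\cll^a(E)$.

\begin{definition}
  A \textbf{Kolmogorov decomposition} $(E,\iota,J)$ of $k$ consists of
  an $(\cla,\clb)$-correspondence $E$, a function $\iota:X\to E$ and a
  contraction $J\in\cll^a(E)$ commuting with the action of $\cla$, for
  which
  \[
    k(x,y)[a]=\ip{J\iota(x)}{a\cdot\iota(y)},
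    \qquad x,y\in X,\ a\in\cla .
  \]
\end{definition}

From now on $\clb$ is represented faithfully and unitally on a Hilbert
space $\clh$.  If $\clb$ is \textbf{injective}, then by definition its
identity map extends to a completely positive map
$\Phi:\cll(\clh)\to\clb$.  A completely positive map fixing the unital
subalgebra $\clb$ pointwise is a $\clb$-bimodule map
\cite[Corollary~3.19]{Pa}.  This is all we need from injectivity.

\section{Kernels and linear functionals}
\label{sec:functionals}

Choose an orthonormal basis $\Lambda$ of $\clh$, with linear span
$\clh_0$.  Let $Z=X\times\Lambda$, and write its points as
$s=(x_s,e_s)$.  Let $\clm$ be the $*$-algebra of $Z\times Z$ matrices
over $\cla$ with finitely many non-zero entries, and $\clm^h$ its
self-adjoint part.  Thus $\clm$ is the directed union of the
$C^*$-algebras $M_G(\cla)$ over the finite rectangles
$G=F\times\Gamma\subset Z$, and it takes its norm and order from them.
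Define the cone
\[
  \cld=\{d\in\clm:\ d\geq0,\ d\text{ has scalar entries, and }
  d_{st}=0\text{ whenever }x_s\neq x_t\}.
\]
It contains the identity $1_G$ of each $M_G(\cla)$, and its members
have an ordinary trace.

To a kernel $k$ we attach the linear functional
\[
  f_k:\clm\to\mathbb C,\qquad
  f_k(u)=\sum_{s,t\in Z}\ip{e_s}{k(x_s,x_t)[u_{st}]\,e_t}.
\]
Since $\overline{f_k(u^*)}=f_{k^*}(u)$, it is real on $\clm^h$ when $k$
is hermitian.

Let $\clr$ be the space of finitely supported rows over $\cla$ indexed
by $Z$, so that $\xi^*\eta\in\clm$ for $\xi,\eta\in\clr$.  For $x\in X$
and $h\in\clh_0$, let $\rho_x(h)\in\clr$ have the scalar $\ip{e}{h}$ in
position $(x,e)$ for each $e\in\Lambda$, and zeros elsewhere.  Then
$\rho_x(h)^*\rho_x(h)$ lies in $\cld$ and has trace $\|h\|^2$.
Expanding $h,h'\in\clh_0$ in the basis gives
\begin{equation}
  \label{eq:recover}
  f_k\bigl(\rho_x(h)^*\,a\,\rho_y(h')\bigr)=\ip{h}{k(x,y)[a]\,h'}.
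\end{equation}
Below, an inequality containing $\pm$ is meant to hold for both signs.

\begin{lemma}
  \label{lem:estimate}
  Let $k$ be completely contractive.  If $u\in\clm^h$, $d\in\cld$ and
  $\pm u\leq d$, then $|f_k(u)|\leq\tr d$.
\end{lemma}

\begin{proof}
  Take $G=F\times\Gamma$ with $u,d\in M_G(\cla)$, and let
  $\epsilon>0$.  In $M_G(\cla)$ put $r=(d+\epsilon1_G)^{1/2}$ and
  $v=r^{-1}ur^{-1}$.  Then $\pm v\leq1_G$, so $\|v\|\leq1$.  As
  $r\in\cld$, its $s$th row is $\rho_{x_s}(h_s)$ for some
  $h_s\in\clh_0$.  Hence $u=r^*vr$ and \eqref{eq:recover} give
  \[
    f_k(u)=\sum_{s,t\in G}\ip{h_s}{k(x_s,x_t)[v_{st}]\,h_t}.
  \]
  The operator matrix in this sum is
  $(k_F\otimes\mathrm{id}_{M_\Gamma})(v)$, which is a contraction.  So
  \[
    |f_k(u)|\leq\sum_{s\in G}\|h_s\|^2=\tr(r^*r)=\tr d+\epsilon|G|,
  \]
  and we let $\epsilon\to0$.
\end{proof}

\section{An application of the Hahn--Banach theorem}
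\label{sec:HB}

We use the theorem in its algebraic form: a real valued sublinear
function on a real vector space dominates some linear functional.

\begin{lemma}
  \label{lem:split}
  Let $f:\clm^h\to\mathbb R$ be linear, with $|f(u)|\leq\tr d$ whenever
  $d\in\cld$ and $\pm u\leq d$.  Then there are positive linear
  functionals $g_+,g_-$ on $\clm$ such that $f=g_+-g_-$ on $\clm^h$ and
  $g_++g_-\leq\tr$ on $\cld$.
\end{lemma}

\begin{proof}
  For $w\in\clm^h$, set
  \[
    p(w)=\inf\{\tr d+f(u):\ (d,u)\in\cld\times\clm^h,\ w\pm u\leq d\}.
  \]
  If $w\in M_G(\cla)$ and $d_0=\|w\|1_G$, then the pair $(d_0,0)$ is
  admissible for $w$.  Every admissible pair $(d,u)$ has
  $\pm u\leq d+d_0$, and so $\tr d+f(u)\geq-\tr d_0$.  Thus $p$ is
  finite and $p(0)=0$.  Admissible pairs may be added and multiplied by
  positive scalars, so $p$ is sublinear.

  Choose a linear functional $g\leq p$ on $\clm^h$.  For $d\in\cld$,
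  the pair $(d,0)$ is admissible for $d$, whence $g(d)\leq\tr d$.  For
  $v\geq0$, both $(0,v)$ and $(0,-v)$ are admissible for $-v$, whence
  $-g(v)\leq\pm f(v)$.  So we may take for $g_\pm$ the complex linear
  extensions of $\frac12(g\pm f)$.
\end{proof}

\section{Decomposing regular kernels}
\label{sec:main}

\begin{theorem}
  \label{thm:main}
  Let $\clb$ be injective.  Then every regular completely bounded
  kernel $k$ has a Kolmogorov decomposition $(E,\iota,J)$, with $J$
  unitary.  If $k$ is hermitian and completely contractive, we may also
  take $J=J^*$ and $\|\iota(x)\|\leq1$ for all $x$.
\end{theorem}

\begin{proof}
  If $(E,\iota,J)$ decomposes $k^c$, then $(E,\iota/c,J)$ decomposes
  $k$, so assume that $k$ is completely contractive.  By
  Lemma~\ref{lem:estimate}, we may apply Lemma~\ref{lem:split} to the
  real and imaginary parts of $f_k|_{\clm^h}$.  This yields positive
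  functionals $g_0,\dots,g_3$ on $\clm$ with
  \[
    f_k=\sum_{m=0}^3 i^m g_m,\qquad\text{and}\qquad
    \sum_{m=0}^3 g_m\leq2\tr\ \text{ on }\cld .
  \]

  Give $\clr^4$ the semi-inner product $\sum_m g_m(\xi_m^*\eta_m)$, and
  let $\clk$ be the Hilbert space obtained by factoring out null
  vectors and completing.  For rows $\xi,\eta$ we have
  $(a\xi)^*(a\xi)\leq\|a\|^2\xi^*\xi$ and
  $(a\xi)^*\eta=\xi^*(a^*\eta)$, so left multiplication defines a
  unital $*$-representation $\pi$ of $\cla$ on $\clk$.  It commutes
  with the unitary $U:(\xi_m)\mapsto(i^{-m}\xi_m)$.  For $h\in\clh_0$
  let $V_xh$ have all four components equal to $\rho_x(h)$.  Then
  $\|V_xh\|^2\leq2\|h\|^2$, so $V_x$ extends to an operator in
  $\cll(\clh,\clk)$.  For $h,h'\in\clh_0$, \eqref{eq:recover} gives
  \[
    \ip{UV_xh}{\pi(a)V_yh'}
    =\sum_m i^m g_m\bigl(\rho_x(h)^*a\rho_y(h')\bigr)
    =\ip{h}{k(x,y)[a]h'};
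  \]
  that is, $k(x,y)[a]=(UV_x)^*\pi(a)V_y$.

  Now let $\Phi$ be as in Section~\ref{sec:classes}.  The right
  $\clb$-module $\cll(\clh,\clk)$ carries the $\clb$ valued semi-inner
  product $\Phi(S^*T)$.  Factoring out null vectors and completing
  gives a Hilbert $\clb$-module $E$.  Since
  $\Phi(T^*C^*CT)\leq\|C\|^2\Phi(T^*T)$ for $C\in\cll(\clk)$, left
  multiplication defines a unital $*$-homomorphism
  $\cll(\clk)\to\cll^a(E)$.  Let $a\in\cla$ act as the image of
  $\pi(a)$, let $J$ be the image of $U$, and let $\iota(x)$ be the
  class of $V_x$.  Then $J$ is a unitary commuting with $\cla$, and
  \[
    \ip{J\iota(x)}{a\cdot\iota(y)}=\Phi\bigl(k(x,y)[a]\bigr)=k(x,y)[a].
  \]

  If $k$ is hermitian we can take $g_1=g_3=0$.  Then $U=U^*$, and
  $g_0+g_2\leq\tr$ on $\cld$ gives $\|V_x\|\leq1$.
\end{proof}

The four coordinate projections of $\clk$ induce projections $P_m$ on
$E$ which commute with $\cla$.  So the proof also expresses $k$ as
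$\sum_m i^mL_m$, with the completely positive kernels
$L_m(x,y)[a]=\ip{P_m\iota(x)}{a\cdot P_m\iota(y)}$.  When $X$ is a
point, this is Wittstock's theorem.

\begin{remark}
  Conversely, if one grants Wittstock's theorem, the route of \cite{MTT}
  can be cut short.  The statement needed is that a completely bounded
  map from a unital $C^*$-algebra to the operators on a Hilbert space
  equals $\sum_{m=0}^3i^m\Psi_m$ with each $\Psi_m$ completely
  positive.  For completely contractive $k$, the maps $k_F$ define a
  complete contraction into $\cll(\ell^2(X,\clh))$ on the
  $C^*$-completion of $\bigcup_F M_F(\cla)$.  Adjoin a unit, send it to
  zero, and decompose the resulting map.  With $E_{xy}$ the matrix
  units, put $L_m(x,y)[a]=\Phi\bigl(\Psi_m(aE_{xy})_{xy}\bigr)$.  Then
  $k=\sum_m i^mL_m$, and $L_m$ is completely positive because
  $(a_j^*a_lE_{x_jx_l})_{j,l}\geq0$.  The direct sum of the four
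  decompositions given by \cite[Theorem~3.2.3]{BBLS}, with
  $J=\bigoplus_m i^{-m}$, decomposes $k$.  This shortcut leaves the work
  to the quoted theorem, whereas Lemmas~\ref{lem:estimate}
  and~\ref{lem:split} do that work.
\end{remark}

\section{Some consequences and an example}
\label{sec:examples}

Nothing quantitative has been lost.  For $\clb=\cll(\clh)$ the next
result corresponds to the discrete case of \cite[Theorem~2.6]{MTT}.

\begin{corollary}
  \label{cor:sharp}
  Let $\clb$ be injective.  A kernel $k$ is completely contractive if
  and only if $k(x,y)[a]=\ip{\xi(x)}{a\cdot\eta(y)}$ for some functions
  $\xi,\eta$ from $X$ to the closed unit ball of an
  $(\cla,\clb)$-correspondence $E$.
\end{corollary}

\begin{proof}
  Given $\xi$ and $\eta$, the map
  $D_\xi:(b_x)\mapsto(\xi(x)b_x)$ is an adjointable contraction from
  $\clb^F$ to $E^F$, and likewise $D_\eta$.  The algebra $M_F(\cla)$
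  acts on $E^F$ by a $*$-homomorphism, and $k_F(A)=D_\xi^*AD_\eta$.  So
  $k_F$ is completely contractive.

  For the converse, define a hermitian kernel $\hat k$ on
  $X\times\{1,2\}$ by $\hat k((x,1),(y,2))=k(x,y)$ and
  $\hat k((x,2),(y,1))=k^*(x,y)$, its other values being zero.  Over
  $F\times\{1,2\}$ it acts by
  \[
    \begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}\mapsto
    \begin{pmatrix}0&k_F(A_{12})\\k_F(A_{21}^*)^*&0\end{pmatrix},
  \]
  so it is completely contractive.  Apply Theorem~\ref{thm:main} to
  $\hat k$, and put $\xi(x)=J\iota(x,1)$ and $\eta(y)=\iota(y,2)$.
\end{proof}

In particular, the completely contractive kernels
$L_1=\ip{\xi(x)}{a\cdot\xi(y)}$ and $L_2=\ip{\eta(x)}{a\cdot\eta(y)}$
make $\left(\begin{smallmatrix}L_1&k\\k^*&L_2\end{smallmatrix}\right)$
completely positive, which solves the completion problem of \cite{BDT}.

\begin{corollary}[{\cite[Sections~6 and~7]{BDT}}]
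  Let $\clb$ be injective.  The kernels with a Kolmogorov decomposition
  are exactly the regular ones.  If $X$ is countable, they are exactly
  the completely bounded ones.
\end{corollary}

\begin{proof}
  Given $(E,\iota,J)$, put $c(x)=1/\max\{1,\|\iota(x)\|\}$.
  Corollary~\ref{cor:sharp}, with $\xi=cJ\iota$ and $\eta=c\iota$,
  shows that $k^c$ is completely contractive.  The other direction is
  Theorem~\ref{thm:main}.

  Now let $k$ be completely bounded on $X\subset\{1,2,\dots\}$.  Choose
  $C_n\geq1$ with $\|k(j,l)\|_{cb}\leq C_n$ for $j,l\leq n$, and put
  $c(n)=2^{-n}/C_n$.  Then for every finite $F\subset X$,
  \[
    \|(k^c)_F\|_{cb}\leq\sum_{j,l\in F}c(j)c(l)\|k(j,l)\|_{cb}
    \leq\sum_{j,l\geq1}2^{-j-l}=1,
  \]
  so $k$ is regular.
\end{proof}

Over uncountable sets regularity cannot be dropped, as McCullough's
example in \cite[Section~7]{BDT} shows.

\begin{example}
  Take $\cla=\clb=\mathbb C$ and $X=[0,1]$, and let $k(x,y)=1/|x-y|$
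  off the diagonal and $0$ on it.  Like every scalar kernel, $k$ is
  completely bounded.  Were $k^c$ completely contractive, we would have
  $c(x)c(y)\leq|x-y|$ for $x\neq y$.  Each set $\{x:c(x)\geq1/n\}$
  would then be finite, and $[0,1]$ would be countable.
\end{example}

\end{document}
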